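# Rotating self-similar Euler implosions and the exact codimension of smooth implosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Shkoller and Vicol constructed smooth radial self-similar implosions of the full compressible Euler equations for $d\le3$ and $1<\gamma\le2d+1$, and proved their stability in finite codimension. We extend both results to every $d\ge1$ and $\gamma>1$, and compute the number of unstable modes of every profile. For a monatomic gas we construct new smooth self-similar implosions that rotate and are not spherically symmetric. They attract nearby solutions, and this lowers the number of conditions needed for implosion near the ground state from 11 to 8 in three dimensions, and from 5 to 4 in two.

## 1. Introduction

With $\theta=p/\rho$, the Euler equations for an ideal gas in $\mathbb R^d$ are
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
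\partial_tu+u\cdot\nabla u+\nabla\theta+\theta\nabla\log\rho=0,\\
\partial_t\theta+u\cdot\nabla\theta+(\gamma-1)\theta\operatorname{div}u=0 .
\end{gathered}\tag{1}
$$

### 1.1 Known results

Smooth isentropic self-similar implosions were discovered by Merle, Raphaël, Rodnianski and Szeftel [3]; see also [4, 5]. Non-radial perturbations were treated in [6], and perturbations with vorticity blowup in [7, 8]. In these works the limiting profile is radial and irrotational. Recent preprints address the instability of the isentropic profiles [9] and the radial stability of Guderley's converging shock [10].

For the full system, Chen, Shkoller and Vicol [1] proved the following when $d\in\{1,2,3\}$ and $1<\gamma\le2d+1$.

* For each $N\ge1$ there is a smooth radial profile with an explicit exponent. Its pressure vanishes at the centre.
* Among radial data with this vanishing, it is stable under $3(N-1)$ conditions.
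* Without symmetry it is stable under at most $C(d)N^d$ conditions. The unstable modes are located among the Taylor coefficients of order at most $(18d)^2N$.
* For $N=1$ the number of conditions is $11,18,5,7$ when $(d,\gamma)=(3,\frac53),(3,\frac75),(2,2),(2,\frac53)$ respectively, and it is $1$ when $d=1$.

For a monatomic gas, $d(d-1)/2$ of these conditions remove neutral vorticity modes, whose nonlinear behaviour is left open in [1, §5.2]. The three-dimensional ground state was continued past the singularity in [2]. To my knowledge, all previously constructed smooth, exactly self-similar implosions at a point are radial; compare [1, §1.3] and [2, §1].

### 1.2 Self-similar variables

Put
$$w=\tfrac d2(\gamma-1),\qquad c=\sqrt{\gamma w/2},\qquad \sigma_n=\tfrac\gamma2(n+2)(n+d)+2-d .$$
The gas is *monatomic* when $w=1$. For $n\ge1$, let $k_n$ be the positive root of
$$nk_n(nk_n+w-1)=w\sigma_n .$$

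Given $k,T,\rho_*>0$, define $W=(H,V,\Theta)(y,s)$ by
$$
\begin{gathered}
1-t/T=e^{-(1+w)s},\qquad x=e^{-(1+k)s}y,\\
\rho=\rho_*e^{sd+H},\qquad u=\frac{e^{(w-k)s}}{(1+w)T}(V-y),\qquad \theta=\frac{e^{2(w-k)s}}{(1+w)^2T^2}\Theta .
\end{gathered}\tag{2}
$$
Lengths scale like $(T-t)^{c_r}$, where $c_r=(1+k)/(1+w)$. System (1) becomes
$$\partial_sW+k\Lambda W=F(W),\tag{3}$$
where
$$
\begin{aligned}
\Lambda W&=(y\cdot\nabla H,\ y\cdot\nabla V-V,\ y\cdot\nabla\Theta-2\Theta),\\
F(W)&=(-\operatorname{div}V,\ wy-(w-1)V-\nabla\Theta,\ 0)+B(W,W),\\
B(W,\tilde W)&=-\big(V\cdot\nabla\tilde H,\ V\cdot\nabla\tilde V+\Theta\nabla\tilde H,\ V\cdot\nabla\tilde\Theta+(\gamma-1)\Theta\operatorname{div}\tilde V\big).
\end{aligned}
$$
Equation (3) is invariant under $O(d)$ and under the *dilations* $W\mapsto(H(ry),V(ry)/r,\Theta(ry)/r^2)$.

Call $W$ *centred* if $V$, $\Theta$ and $\nabla\Theta$ vanish at $0$. Smooth solutions stay centred, because these three values solve a homogeneous linear ODE.

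A *profile with exponent $k$* is a centred steady solution $W\in C^\infty(\mathbb R^d)$ of (3), with $\Theta>0$ for $y\ne0$, whose flow (2) extends smoothly to $\{t=T,\ x\neq0\}$ with $\rho,\theta>0$ there. This flow is singular only at $(0,T)$, and $\rho(0,t)$ is a multiple of $(T-t)^{-d/(1+w)}$.

### 1.3 New results

**Theorem 1 (profiles).** *Let $N\ge1$.*

*(a) For every $d\ge1$ and $\gamma>1$ there is a radial real-analytic profile with exponent $k_{2N}$.*

*(b) Let $d\ge2$ and $\gamma=1+2/d$. For every sufficiently small antisymmetric matrix $\Omega$ there is a profile with*
$$V=\Omega y+O(|y|^{2N+1}),\qquad \Theta=\tfrac12\big(|y|^2+|\Omega y|^2\big)+O(|y|^{2N+2}).\tag{4}$$
*Its exponent $k(\Omega)$ is analytic in $\Omega$, and $k(0)=k_{2N}$.*

*(c) If $d=\gamma=2$, no smallness is needed. For every $\beta_0\in\mathbb R$ there is a profile satisfying (4) with $\Omega y=\beta_0y^\perp$, and*
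$$c_r=\tfrac12+\tfrac12\sqrt{(1+1/N)^2+(1+2/N)\beta_0^2}.$$
*In particular, as $N$ and $\beta_0$ vary, every $c_r>1$ occurs.*

In the range treated in [1], part (a) gives the profiles found there. In (b) and (c) we have $\nabla u(0,t)=(\Omega-\mathrm{Id})/(2(T-t))$, so for $\Omega\ne0$ the vorticity blows up at the same rate as the compression. For $d=3$ these new profiles are axisymmetric with swirl, and their isobars near the centre are, to leading order, prolate spheroids.

From now on $k=k_{2N}$ unless stated otherwise. Let $X_n$ be the space of triples $(H,V,\Theta)$ of homogeneous polynomials of degrees $(n,n+1,n+2)$. A centred $W$ has Taylor components $W_n\in X_n$, $n\ge0$. We have $\Lambda=n$ on $X_n$ and $B(X_i,X_j)\subset X_{i+j}$.

The radial profiles have leading term $U_0=(0,0,\frac w2|y|^2)$. Set $L_n=DF(U_0)|_{X_n}$ and
$$I=\sum_{n\ge0}\#\{\text{eigenvalues of }L_n-nk\text{ with real part}\ge0\}\ -\ 3,$$
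counting algebraic multiplicity. The three discarded eigenvalues correspond to $T$, $\rho_*$ and dilation. They are the ones removed by modulation in [1], so $I$ is the number called $\dim\Sigma_{\mathsf{uns}}$ there.

Let $d\ge2$ and $\chi_\ell=\ell(\ell+d-2)$. Let $\sigma^-_{n,\ell}<\sigma^+_{n,\ell}$ be the roots of
$$p_{n,\ell}(\sigma)=\sigma(\sigma-\sigma_n)+\chi_\ell\left(\tfrac\gamma2\sigma-1\right).\tag{5}$$
Form a list $\Sigma_n$ of $d\binom{n+d}{d-1}$ numbers as follows. For $\ell\equiv n \pmod 2$, take $\sigma^+_{n,\ell}$ if $0\le\ell\le n+2$, and $\sigma^-_{n,\ell}$ if $1\le\ell\le n$. Repeat each once for every independent spherical harmonic of degree $\ell$. Complete the list with zeros. For $d=1$ put $\Sigma_n=(\sigma_n)$.

**Theorem 2 (exact index).** *For all $d\ge1$, $\gamma>1$ and $N\ge1$,*
$$
\begin{aligned}
I={}&\frac{(d-1)(d+2)}2+\mathbf 1_{w\le1}\frac{d(d-1)}2\\
&+\sum_{n=1}^{2N-1}\sum_{\sigma\in\Sigma_n}\#\{\mu:\ \mu(\mu+w-1)=w\sigma,\ \operatorname{Re}\mu\ge nk\},
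\end{aligned}\tag{6}
$$
*with roots counted with multiplicity. As $N\to\infty$,*
$$I\sim\frac{\Gamma(\frac{d+1}2)^2}{d!\,(d-1)!}\Big(d+2-\frac{w-1}c\Big)^{\frac{d-1}2}(2N)^{\frac{d+1}2}.\tag{7}$$

For example, $I\sim\frac53N^2$ for a three-dimensional monatomic gas, where [1] gives $O(N^3)$.

We turn to stability. Let $\mathfrak o$ be the space of antisymmetric matrices if $w=1$, and let $\mathfrak o=\{0\}$ otherwise. We write $W_{\Omega,a}$ for the profiles of Theorem 1(a,b), where $\Omega\in\mathfrak o$ and $a>0$ parametrizes dilations. Put
$$JW=W_0+\dots+W_{2N}\in\mathcal X:=X_0\oplus\dots\oplus X_{2N}.$$

A *datum* is a smooth triple $(\rho_0,u_0,\theta_0)$ on $\mathbb R^d$ with $\rho_0>0$, $u_0(0)=0$, $\theta_0(0)=0$, and $\theta_0>0$ elsewhere. We identify it with
$$W^{\rm in}=(\log\rho_0,\ x+(1+w)u_0,\ (1+w)^2\theta_0).$$
It is *$(K,\nu)$-tame* if, for $|x|\ge1$ and $1\le j\le m_*$ (with $m_*$ as in the theorem),
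$$
\begin{gathered}
|x|^j(|\nabla^j\log\rho_0|+|\nabla^j\log\theta_0|)\le K,\\
|u_0|+|x|^j|\nabla^ju_0|\le K\sqrt{\theta_0},\qquad \sqrt{\theta_0}\le K|x|^{1-\nu}.
\end{gathered}
$$
By (14) below, a radial profile is tame. It remains so, uniformly in $R\ge1$, when interpolated across $R\le|x|\le2R$ to a constant state at rest with comparable density and temperature. All balls $B_R$ are closed.

**Theorem 3 (stability).** *Fix $d\ge1$, $\gamma>1$ and $N\ge1$. There are $m_*\in\mathbb N$, $\lambda>0$, a radial profile $\bar W=W_{0,a_0}$, and an analytic submanifold $\mathcal M\subset\mathcal X$ through $J\bar W$, with*
$$\operatorname{codim}\mathcal M=I-\dim\mathfrak o,$$
*having the following properties.*

*For all $K,\nu>0$ there are $R,\varepsilon_*,C>0$ such that the following holds. Let a $(K,\nu)$-tame datum satisfy*
$$\varepsilon:=\|W^{\rm in}-\bar W\|_{C^{m_*}(B_R)}\le\varepsilon_*,\qquad JW^{\rm in}\in\mathcal M .$$
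*Then there are $(\Omega,a,\rho_*,T)$ within $C\varepsilon$ of $(0,a_0,1,1)$ and a solution of (1) with this datum that is smooth on $(\mathbb R^d\times[0,T])\setminus\{(0,T)\}$. In the variables (2) with exponent $k(\Omega)$,*
$$\|W(s)-W_{\Omega,a}\|_{C^{2N+2}(B_1)}\le C\varepsilon e^{-\lambda s}\qquad(s\ge0).\tag{8}$$
*If $(\rho^\sharp,u^\sharp,\theta^\sharp)$ is the flow of $W_{\Omega,a}$, then for $x\ne0$ in a fixed ball about $0$ and $0\le t\le T$,*
$$\Big|\log\frac\rho{\rho^\sharp}\Big|+\Big|\log\frac\theta{\theta^\sharp}\Big|+\frac{|u-u^\sharp|}{\sqrt{\theta^\sharp}}\le C\varepsilon\big(|x|^{1/c_r}+T-t\big)^{\lambda/(1+w)}.\tag{9}$$
*When $w=1$, we have $\Omega\neq0$ if and only if the initial vorticity at the origin is nonzero.*

*Conversely, there is $\delta_*>0$ with this property. If a smooth centred solution satisfies (8) with $\delta_*$ in place of $C\varepsilon$, for parameters within $\delta_*$ of $(0,a_0,1,1)$, then $JW^{\rm in}\in\mathcal M$.*

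**Corollary 4.**

1. *For $N=1$, $\mathcal M$ has codimension $8$ if $(d,\gamma)=(3,\frac53)$, and codimension $4$ if $d=\gamma=2$.*
2. *Among radial data, $N-1$ conditions suffice.*
3. *For $N=1$ and any $d,\gamma$, the condition $JW^{\rm in}\in\mathcal M$ is automatic for small perturbations with the symmetries of the cube.*
4. *For $N=1$ and $d=\gamma=2$, it is automatic for small perturbations invariant under rotation by $2\pi/j$, $j\ge3$. In this class, a nonempty open set of tame data develops a rotating implosion with vorticity blowup.*

As in [1], the pressure must vanish at the centre. The solutions of [1] converge to the radial profile, which is the case $\Omega=0$. We measure smallness in $C^{m_*}$ on a ball, whereas [1] uses global weighted norms.

**Sources of the method.** From [1] we take the selection of the exponent by a resonance at the origin, the outgoing property, and the splitting into a Taylor ODE and a singularly weighted remainder. The affine flows that give our leading terms go back to Sedov, Ovsiannikov and Dyson; see [11]. The quadratic (5) is an analogue of Pekeris's formula for the oscillations of a homogeneous gas sphere [12].

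## 2. The spectrum: proof of Theorem 2

**Lemma 5.** *The sequence $k_n$ decreases strictly to $c$, and $c>w/\sqrt d$.*

*Proof.* We have $c^2>(\gamma-1)w/2=w^2/d$. The equation for $k_n$ is $f(k_n,1/n)=0$, where
$$f(\kappa,z)=\kappa^2-c^2-\big(c^2(d+2)-(w-1)\kappa\big)z-2w(1+w)z^2 .$$
Since $c(d+2)>w$, we have $f(c,z)<0$ for $z>0$. Hence $k_n>c$. The function $f(k_n,\cdot)$ is concave, positive at $0$ and zero at $1/n$. It is therefore positive at $1/(n+1)$, which gives $k_{n+1}<k_n$. Letting $z\to0$ identifies the limit. ∎

The linearized operator is
$$L_nW=-\Big(\operatorname{div}V,\ (w-1)V+\nabla\Theta+\tfrac w2|y|^2\nabla H,\ w\,y\cdot V+\tfrac{(\gamma-1)w}2|y|^2\operatorname{div}V\Big).\tag{10}$$
We will use the divergence theorem in the form
$$\int_{S^{d-1}}\operatorname{div}G=(j+d-1)\int_{S^{d-1}}y\cdot G\tag{11}$$
for homogeneous polynomial vector fields $G$ of degree $j\ge1$.

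**Lemma 6.** *Let $n\ge1$. With multiplicity, the nonzero eigenvalues of $L_n$ are the nonzero roots of $\mu(\mu+w-1)=w\sigma$, $\sigma\in\Sigma_n$. All eigenvalues have real part at most $nk_n$. For even $n$, the eigenvalue $nk_n$ is simple, it has a radial eigenvector with $V=|y|^ny$, and all other eigenvalues have smaller real part.*

*Proof.* Put $\phi=y\cdot V$ and $\psi=|y|^2\operatorname{div}V$. Eliminating $H$ and $\Theta$ by a Schur complement shows that $\det(\mu-L_n)$ is an integer power of $\mu$ times $\det(\mu(\mu+w-1)-wK_n)$, where
$$K_nV=\nabla\big(\phi+\tfrac\gamma2\psi\big)-\psi\,y/|y|^2$$
acts on homogeneous polynomial fields of degree $n+1$. If $d=1$, then $K_n=\sigma_n$.

Let $d\ge2$. The operator $K_n$ vanishes on the kernel of $V\mapsto(\phi,\psi)$. It remains to find the induced map on the image. Decompose $\phi$ and $\psi$ into terms $|y|^{n+2-\ell}Y$, with $Y$ a harmonic homogeneous polynomial of degree $\ell\equiv n\pmod 2$. On such a term, $|y|^2\Delta$ acts as $D=(n+2)(n+d)-\chi_\ell$. The induced map on the two coefficients is therefore
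$$\begin{pmatrix}n+2&\frac\gamma2(n+2)-1\\ D&\frac\gamma2D-n-d\end{pmatrix}.$$
Its trace is $\sigma_n-\frac\gamma2\chi_\ell$ and its determinant is $-\chi_\ell$, so its characteristic polynomial is (5). We check which pairs of coefficients occur.

* If $1\le\ell\le n$, the fields $|y|^{n-\ell}Yy$ and $|y|^{n+2-\ell}\nabla Y$ give the independent pairs $(1,n+d)$ and $\ell(1,n+2-\ell)$. Both roots occur.
* If $\ell=0$, then by (11) exactly the multiples of $(1,n+d)$ occur. They come from $|y|^ny$, an eigenvector with eigenvalue $\sigma_n=\sigma^+_{n,0}$.
* If $\ell=n+2$, exactly the multiples of $(1,0)$ occur, since $|y|^2$ divides $\psi$. They come from $\nabla Y$, with eigenvalue $n+2=\sigma^+_{n,n+2}$.

Thus $\Sigma_n$ is the spectrum of $K_n$. Since $\sigma_n>2$, we have $p_{n,\ell}(0)<0<p_{n,\ell}(\sigma_n)$ for $\ell\ge1$. So every entry of $\Sigma_n$ other than $\sigma^+_{n,0}$ is real and less than $\sigma_n$. The remaining claims follow from the quadratic formula for $\mu$. ∎

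*Proof of (6).* By Lemmas 5 and 6, for $n>2N$ the spectrum of $L_n-nk$ lies in $\operatorname{Re}\mu\le-(k-k_{2N+1})<0$. For $n=2N$ there is a simple zero eigenvalue, and the others have negative real part. The orders $1\le n<2N$ give the double sum in (6).

For $n=0$, split the matrices $\nabla V$ and $\nabla^2\Theta$ into scalar, traceless symmetric and antisymmetric parts. Formula (10) gives:

| component | eigenvalues | multiplicity of each |
|---|---|---|
| constant $H$ | $0$ | $1$ |
| scalar | $1+w,\ -2w$ | $1$ |
| traceless symmetric | roots of $\mu(\mu+w-1)=2w$, one of each sign | $(d-1)(d+2)/2$ |
| antisymmetric | $1-w$ | $d(d-1)/2$ |

Adding the contributions and subtracting 3 gives (6). ∎

*Proof of (7).* For $d=1$, (6) gives $I=2N-1$. Let $d\ge2$ and $b=d+2-(w-1)/c>0$. Fix a large $n_0=n_0(d,\gamma)$. The orders $n<n_0$ contribute $O(1)$.

For $n\ge n_0$ we have $nk>1$, so entries $\sigma\le0$ do not contribute. Put $z_n=nk(nk+w-1)/w$, which is comparable to $n^2$. The entry $\sigma^+_{n,\ell}$ contributes one root if $p_{n,\ell}(z_n)\le0$, and none otherwise. This inequality reads
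$$\chi_\ell\le\frac{w(\sigma_n-z_n)}{c^2-w/z_n}.$$
The numerator is the quadratic $-n^2f(k,1/n)$ in $n$, which vanishes at $n=2N$. Hence it equals
$$\Big(1-\frac n{2N}\Big)\Big(2N(k^2-c^2)\,n+2w(1+w)\Big).$$

The equation $f(k,1/(2N))=0$ gives $2N(k^2-c^2)\to c^2b$. So the upper bound on $\chi_\ell$ is $bn(1-n/(2N))+o(N)$, uniformly in $n_0\le n<2N$. It is also $O(n)$, so the restriction $\ell\le n+2$ is automatic.

The spherical harmonics of a given parity with $\chi_\ell\le x$ span a space of dimension $x^{(d-1)/2}/(d-1)!+O(1+x^{(d-2)/2})$. Summing over $n$ gives
$$I\sim\frac{b^{(d-1)/2}(2N)^{(d+1)/2}}{(d-1)!}\int_0^1\big(x(1-x)\big)^{(d-1)/2}dx,$$
which is (7). ∎

## 3. Steady states near the origin

For $\Omega\in\mathfrak o$ put
$$U_\Omega=\big(0,\ \Omega y,\ \tfrac w2|y|^2+\tfrac12|\Omega y|^2\big).$$
Then $F(U_\Omega)=0$. Indeed, $\operatorname{tr}\Omega=0$, the second component of $F(U_\Omega)$ is $(1-w)\Omega y=0$, and $\Omega y\cdot(w-\Omega^2)y=0$.

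Let $L_n(\Omega)=DF(U_\Omega)|_{X_n}$. By Lemma 6, for small $\Omega$ the operator $L_{2N}(\Omega)$ has a simple real eigenvalue near $2Nk$. We call it $2Nk(\Omega)$. Let $E_1(\Omega)$ be the image, under the associated spectral projection, of the radial eigenvector with $V=|y|^{2N}y$. Both $k(\Omega)$ and $E_1(\Omega)$ are analytic in $\Omega$.

**Proposition 7.** *For small $\Omega\in\mathfrak o$ and $a\in\mathbb R$, equation (3) with exponent $k(\Omega)$ has a steady solution*
$$W_{\Omega,a}=U_\Omega+\sum_{j\ge1}a^jE_j(\Omega),\qquad E_j(\Omega)\in X_{2Nj},$$
*on $B_2$. The map $(\Omega,a)\mapsto W_{\Omega,a}$ is analytic into every $C^l(B_2)$ and is $O(d)$-equivariant.*

*Proof.* On $X_n$ use the Hilbert norm
$$|W|_0^2=\int_{S^{d-1}}\Big(\frac w2H^2+|V|^2+\frac{2\Theta^2}{(\gamma-1)w}\Big).$$
Put $\pi=\Theta+\frac w2|y|^2H$. Cauchy–Schwarz gives $\int_{S^{d-1}}|\pi||V|\le\frac c2|W|_0^2$. The field $\pi V$ has degree $2n+3$. By (10) and (11),
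$$\langle L_nW,W\rangle_0=-\int_{S^{d-1}}\operatorname{div}(\pi V)+O(|W|_0^2)\le(cn+C)|W|_0^2,$$
with $C$ independent of $n$. Since $k>c$, it follows that $(nk-L_n)^{-1}$ has norm at most $C/n$ for large $n$. By Lemmas 5 and 6, this holds for all $n>2N$.

The operator $L_n$ commutes with the infinitesimal rotations acting on triples. Applying up to $d$ of them gives the same bound in the norm $\|\cdot\|$ of $H^d(S^{d-1})$. This space is an algebra and embeds in $C^0$.

A homogeneous polynomial $g$ of degree $j$ restricts to a sum of spherical harmonics of degree at most $j$. Hence $\|\nabla g\|\le C(j+1)\|g\|$, and
$$\|B(W,\tilde W)\|\le C(j+1)\|W\|\|\tilde W\|\qquad(W\in X_i,\ \tilde W\in X_j).$$
In particular $\|L_n(\Omega)-L_n\|\le Cn|\Omega|$. A Neumann series now gives
$$\|(nk(\Omega)-L_n(\Omega))^{-1}\|\le C/n\qquad(n>2N),$$
uniformly for small $\Omega$, including complex $\Omega$.

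The steady equation amounts to
$$\big(2Njk(\Omega)-L_{2Nj}(\Omega)\big)E_j=\sum_{0<i<j}B(E_i,E_{j-i})\qquad(j\ge2).$$
This determines $E_j$, equivariantly, and gives $\|E_j\|\le C\sum_{0<i<j}\|E_i\|\|E_{j-i}\|$. Comparison with the Catalan numbers yields $\|E_j\|\le C_1^j$. Thus
$$\|E_j\|_{C^l(B_2)}\le C_l'\,j^l(4^NC_1)^j .$$
The series converges in every $C^l(B_2)$, uniformly on a fixed complex neighbourhood of $(\Omega,a)=(0,0)$. ∎

Dilation by $r$ replaces $a$ by $ar^{2N}$. The solution $W_{0,a}$ is radial.

## 4. Global profiles: proof of Theorem 1(a) and (c)

**Part (a).** Fix a small $a>0$ and write $W_{0,a}=(H,\ vy,\ \vartheta|y|^2)$. The functions $H,v,\vartheta$ are convergent power series in $r^{2N}$, where $r=|y|$. Let a prime denote $r\,d/dr$, and put $q=k+v$. The steady equations are
$$
\begin{aligned}
qH'&=-(v'+dv),\\
q\vartheta'&=-\vartheta\big(2(1+w)v+(\gamma-1)v'\big),\\
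(q^2-\gamma\vartheta)v'&=q(1-v)(v+w)-\vartheta(2k-\gamma dv).
\end{aligned}\tag{12}
$$
By (10), the $\Theta$-component of $E_1(0)$ is negative. So for small $r>0$ the orbit lies in
$$\mathcal Q=\{v>0,\ 0<\vartheta<w/2\}.$$
On $\overline{\mathcal Q}$ we have $q^2-\gamma\vartheta\ge k^2-c^2>0$. Substituting the third equation of (12) into the second gives
$$
\begin{aligned}
-q(q^2-\gamma\vartheta)\frac{\vartheta'}\vartheta={}&\big(\gamma v+(\gamma-1)k\big)(w-2\vartheta)\\
&+v\Big[2q^2-w+(\gamma-1)q\big(1+dk-w+(d-1)v\big)\Big].
\end{aligned}\tag{13}
$$
The bracket is positive, because $2q^2>\gamma w$ and, by Lemma 5, $dk>w$. Thus $\vartheta$ decreases in $\mathcal Q$.

On $v=0$, the derivative $v'$ has the sign of $w-2\vartheta>0$. For large $v$ it is negative, uniformly in $\vartheta\in[0,w/2]$. The line $\vartheta=0$ is invariant. Hence the orbit stays in a bounded part of $\mathcal Q$ for all $r$.

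By (13), $\vartheta\to0$ exponentially in $\log r$. Then $v'=(1-v)(v+w)/q+O(\vartheta)$ shows that $v\to1$ exponentially in $\log r$.

It remains to reach $t=T$. Put $\kappa=1/c_r$. The vector $X=(v-1,\sqrt\vartheta)$ solves $X'=-\kappa X+g(X)$, with $g$ analytic and $g=O(|X|^2)$. By Gronwall's inequality, $X=O(\zeta)$ with $\zeta=r^{-\kappa}$. The bounded function $P=X/\zeta$ solves
$$\frac{dP}{d\zeta}=-\frac{g(\zeta P)}{\kappa\zeta^2},$$
whose right side is analytic near $\zeta=0$. Hence $P$ extends analytically to $\zeta=0$. The line $P_2=0$ is invariant, so $P_2(0)>0$. By (12), $h=H+\frac d{1+k}\log r$ is also analytic in $\zeta$.

Now $\zeta=(1-t/T)|x|^{-\kappa}$, and (2) gives
$$\rho=\rho_*|x|^{-d/(1+k)}e^{h(\zeta)},\qquad u=\frac{|x|^{-\kappa}P_1(\zeta)\,x}{(1+w)T},\qquad \sqrt\theta=\frac{|x|^{1-\kappa}P_2(\zeta)}{(1+w)T}.\tag{14}$$
This proves (a). We record the outgoing property: for all $r$,
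$$k+v\ge k>c\ge\sqrt{\gamma\vartheta}.\tag{15}$$

**Part (c).** Here $w=1$. For this part only, put $b=1+\beta_0^2$ and define $k>0$ by $k^2=b(1+2/N)+1/N^2$.

Take $V=vy+\beta y^\perp$ with $v$ and $\beta$ radial. The steady equations are (12), with $q\beta^2$ added to the right side of the last equation, together with $q\beta'=-2v\beta$. Set
$$\beta=\beta_0\sqrt z,\qquad 2\vartheta=bkz/q.$$
Apart from the quadrature for $H$, the equations reduce to
$$qz'=-4vz,\qquad \Big(q^2-\frac{bkz}q\Big)v'=q(1+\beta_0^2z-v^2)-\frac{bkz}q(k-2v).$$

The point $(v,z)=(0,1)$ is an equilibrium. Its linearization is $(k^2-b)v'=4bv-k(z-1)$, $z'=-4v/k$. The eigenvalues solve $(k^2-b)n^2=4bn+4$. One is $2N$ and the other is negative. The unstable manifold is analytic, and a solution on it is an analytic function of $r^{2N}$. Choose the branch that enters $\{v>0,\ 0<z<1\}$. It satisfies (4).

In this region the coefficient of $v'$ is at least $k^2-b>0$, and $z$ decreases. The right side of the $v$-equation equals $k(1-z)$ at $v=0$ and is negative for large $v$. So, after any fixed positive radius, $v$ stays between two positive constants. It follows that $z\to0$, and then $v\to1$, exponentially in $\log r$. The last step of part (a) applies to $X=(v-1,\sqrt z)$ and gives the smooth extension to $t=T$. ∎

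## 5. The manifold $\mathcal M$

The Taylor components of a smooth centred solution of (3) with exponent $k(\Omega)$ satisfy
$$\dot W_0=F(W_0),\qquad \dot W_n=\big(DF(W_0)-nk(\Omega)\big)W_n+\sum_{0<i<n}B(W_i,W_{n-i}).\tag{16}$$
Hence $\xi=JW-JW_{\Omega,a}$ solves
$$\dot\xi=\mathcal L\xi+\mathcal N(\xi;\Omega,a),\qquad \mathcal L=\bigoplus_{n\le2N}(L_n-nk).$$
Here $\mathcal N$ is a quadratic polynomial in $\xi$ with coefficients analytic in $(\Omega,a)$. It has no constant term, and its linear part is $O(|\Omega|+|a|)$.

By §2, we can fix $\lambda\in(0,1)$ such that no $L_n-nk$ has an eigenvalue with real part in $[-2\lambda,0)$. Split $\mathcal X=\mathcal X^-\oplus\mathcal X^+$ according to whether the eigenvalues of $\mathcal L$ have negative or nonnegative real part. Let $\Pi^\pm$ be the projections. Then $\dim\mathcal X^+=I+3$.

We use the Lyapunov–Perron method in the space with norm $\sup_{s\ge0}e^{\lambda s}|\xi(s)|$. An element of this space solves the ODE with $\Pi^-\xi(0)=\eta$ if and only if
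$$\xi(s)=e^{s\mathcal L}\eta+\int_0^se^{(s-\tau)\mathcal L}\Pi^-\mathcal N\,d\tau-\int_s^\infty e^{(s-\tau)\mathcal L}\Pi^+\mathcal N\,d\tau .\tag{17}$$
Both integral operators are bounded on this space. By the implicit function theorem, for small $(\eta,\Omega,a)$ there is a unique small solution. It is analytic in the parameters and vanishes when $\eta=0$. Therefore
$$|\xi(s)|\le C|\eta|e^{-\lambda s}\le C|\xi(0)|e^{-\lambda s}.\tag{18}$$
Let $\mathcal S_{\Omega,a}$ be the set of resulting initial jets $JW_{\Omega,a}+\xi(0)$.

By (2), the value $W(0)=(H,V,\Theta)$ corresponds to the datum
$$W^{\rm in}=\big(H+\log\rho_*,\ y+(V-y)/T,\ \Theta/T^2\big).$$
Apply this map to $JW_{\Omega,a}+\xi(0)$. This defines an analytic, $O(d)$-equivariant map $\Psi(\eta,\Omega,a,\rho_*,T)\in\mathcal X$.

At $(0,0,0,1,1)$, the derivative of $\Psi$ in $\eta$ is the inclusion of $\mathcal X^-$. The derivatives in the other variables are
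$$(0,\Omega y,0),\qquad E_1(0),\qquad (1,0,0),\qquad (0,y,-w|y|^2).$$
The first three lie in $\ker\mathcal L$. Modulo $(1,0,0)$, the last is an eigenvector with eigenvalue $1+w$. So they span a subspace of $\mathcal X^+$ of dimension $\dim\mathfrak o+3$.

Thus $\Psi$ is an embedding on a small neighbourhood of $(0,0,0,1,1)$. We define $\mathcal M$ to be its image. Its codimension is $I-\dim\mathfrak o$, and the parameters are Lipschitz functions on $\mathcal M$.

## 6. Stability in the unit ball

Fix $m=2N+d+4$ and write $\omega=x/|x|=y/|y|$. A *lens* is a set
$$\{t_0\le t\le t_1,\ r_-(t)\le|x|\le r_+(t)\}$$
with smooth $0<r_-<r_+$. It is *admissible* for a flow if $\dot r_->u\cdot\omega+\sqrt{\gamma\theta}$ on its inner side and $\dot r_+<u\cdot\omega-\sqrt{\gamma\theta}$ on its outer side.

Where $\theta>0$, system (1) is symmetrizable hyperbolic. We use the standard local theory [13, 14] in the following form. Norms refer to $(\log\rho,u,\log\theta)$.

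* **(H1) Existence.** Smooth data on a fixed shell, extended to $\mathbb R^d$, give a smooth solution. Its lifespan and $H^m$ norm are controlled by the $H^m$ norm of the data. On that time interval, each higher norm is controlled by the corresponding norm of the data.
* **(H2) Uniqueness.** A smooth solution on an admissible lens, or on an intersection of admissible lenses, is determined by its values on the base.
* **(H3) Cauchy stability.** Fix a smooth solution on an admissible lens. Smooth data at a sufficiently small $H^m$ distance $\varepsilon$ from it give a smooth solution on the whole lens, at distance $O(\varepsilon)$ in $H^m$ on every slice. On these data the solution map is Lipschitz in $H^{m-1}$.

The usual energy estimates localize to admissible lenses because the boundary terms have the favourable sign.

**Proposition 8.** *There are $M\ge m$ and $\varepsilon_0,C>0$ with the following property. Let $|\Omega|+|a|\le\varepsilon_0$. Let $W(0)\in C^\infty(B_1)$ be centred, with*
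$$JW(0)\in\mathcal S_{\Omega,a},\qquad \varepsilon:=\|W(0)-W_{\Omega,a}\|_{C^{M+3}(B_1)}\le\varepsilon_0 .$$
*Then (3), with exponent $k(\Omega)$, has a smooth centred solution on $B_1\times[0,\infty)$. It satisfies $\Theta\ge w|y|^2/4$ and*
$$\|W(s)-W_{\Omega,a}\|_{H^m(B_1)}\le C\varepsilon e^{-\lambda s}.$$

*Proof.* We choose $M$ in Step 3, and then $\varepsilon_0$ small in terms of $M$.

**Step 1: removing the degeneracy at the origin.** Put
$$Z=\widehat W:=(H,\ V/|y|,\ \Theta/|y|^2)=(H,v,\vartheta),\qquad D_i=|y|\partial_i .$$
Here $v$ is a vector. Let $D^\alpha$ denote a word of length $|\alpha|$ in the $D_i$. We have $[D_i,D_j]=\omega_iD_j-\omega_jD_i$, and every $D^\alpha\omega$ is bounded. Equation (3) becomes
$$\partial_sZ+A^i(\omega,Z)D_iZ=G(\omega,Z),$$
where $G$ is a polynomial, quadratic in $Z$, and for $\eta\in\mathbb R^d$
$$\eta_iA^i=\big((k(\Omega)\omega+v)\cdot\eta\big)\mathrm{Id}+\begin{pmatrix}0&\eta^{T}&0\\ \vartheta\eta&0&\eta\\0&(\gamma-1)\vartheta\eta^{T}&0\end{pmatrix}.$$
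The matrix $S=\operatorname{diag}\big(\vartheta,\mathrm{Id},((\gamma-1)\vartheta)^{-1}\big)$ makes every $SA^i$ symmetric.

The eigenvalues of $\omega_iA^i$ are $k(\Omega)+v\cdot\omega$ and $k(\Omega)+v\cdot\omega\pm\sqrt{\gamma\vartheta}$. At $\Omega=0$ and $Z=\widehat U_0$ they are $k$ and $k\pm c$, all positive. So there are $\delta\in(0,1)$ and $b_1>b_0>0$ such that, for small $\Omega$,
$$\vartheta\ge w/4\quad\text{and}\quad b_0S<S\omega_iA^i<b_1S\qquad\text{whenever }|Z-\widehat U_0|\le2\delta .\tag{19}$$

Initially every $D^\alpha Z$ is bounded. Apply (H1) on the shells $r/4\le|y|\le r$, for $0<r\le1$. By dilation invariance the lifespan is uniform in $r$. By (19) and (H2), the solutions on the lenses $re^{b_1s}/4\le|y|\le r$ agree on overlaps.

This gives a solution on $0<|y|\le1$ for a short time, with every $D^\alpha Z$ bounded. It can be continued, keeping this property on compact time intervals, as long as $|Z-\widehat U_0|\le3\delta/2$ and the rescaled $H^m$ norms on the shells stay uniformly bounded.

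**Step 2: an approximate solution.** Solve (16) with the Taylor components of $W(0)$ as data, and put $\xi_n=W_n-(W_{\Omega,a})_n$. We claim that
$$|\xi_n(s)|\le C\varepsilon e^{-\lambda s}\qquad(n\le M).$$
For $n\le2N$ this is (18). For $2N<n\le M$ we have, inductively,
$$\dot\xi_n=\big(L_n-nk+O(\varepsilon_0)\big)\xi_n+O\Big(\sum_{i<n}|\xi_i|\Big).$$
The spectrum of $L_n-nk$ lies in $\operatorname{Re}\mu<-2\lambda$, so the claim follows.

Set
$$Y=W_{\Omega,a}+\sum_{n\le M}\xi_n,\qquad \mathcal R=\partial_sY+k(\Omega)\Lambda Y-F(Y),\qquad E=Z-\widehat Y .$$
Since $W_{\Omega,a}$ is steady, $\mathcal R=O(\varepsilon e^{-\lambda s})$ in every $C^l(B_1)$. By (16), its Taylor components of order at most $M$ vanish. The same components of $W(0)-Y(0)$ vanish. Taylor's theorem gives
$$|D^\alpha\widehat{\mathcal R}|\le C\varepsilon e^{-\lambda s}|y|^{M+1},\qquad |D^\alpha E(0)|\le C\varepsilon|y|^{M+1}\qquad(|\alpha|\le m).\tag{20}$$
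For small $\varepsilon_0$ we also have $\sum_{|\alpha|\le m+1}|D^\alpha(\widehat Y-\widehat U_0)|\le\delta$.

**Step 3: the weighted estimate.** Let $m'=\lfloor m/2\rfloor+1$, so that $m-m'>d/2$. Work on a time interval on which
$$\sum_{|\alpha|\le m'}|D^\alpha E|\le\delta.\tag{21}$$
The error satisfies
$$(\partial_s+A^i(Z)D_i)E=G(Z)-G(\widehat Y)-\big(A^i(Z)-A^i(\widehat Y)\big)D_i\widehat Y-\widehat{\mathcal R}.$$
Apply $D^\alpha$ with $|\alpha|\le m$. The matrices $A^i$ are affine in $Z$. So each commutator or source term that is quadratic in $E$ has one factor with at most $m'$ derivatives and one with at most $m$. Therefore
$$|(\partial_s+A^iD_i)D^\alpha E|\le C_0\sum_{|\alpha'|\le m}|D^{\alpha'}E|+|D^\alpha\widehat{\mathcal R}| .$$

Define
$$\mathsf e=\sum_{|\alpha|\le m}SD^\alpha E\cdot D^\alpha E,\qquad \mathsf f^i=\sum_{|\alpha|\le m}SA^iD^\alpha E\cdot D^\alpha E .$$
Then $b_0\mathsf e\le\omega_i\mathsf f^i\le b_1\mathsf e$, and
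$$\partial_s\mathsf e+D_i\mathsf f^i\le C_1\mathsf e+C_1\sum_{|\alpha|\le m}|D^\alpha\widehat{\mathcal R}|^2 .$$
The constants $C_0$ and $C_1$ use only the bounds by $\delta$ on $E$ and $\widehat Y-\widehat U_0$. In particular, they do not depend on $M$.

Multiply by $|y|^{-2M-d}$ and integrate over $\{re^{b_1s}\le|y|\le1\}$, with $r>0$ small. Let $\mathcal E_r$ be the integral of $\mathsf e|y|^{-2M-d}$ over this set. The outer boundary term is the integral of $\omega_i\mathsf f^i\ge0$. The inner one is a positive multiple of the integral of $b_1\mathsf e-\omega_i\mathsf f^i\ge0$. Dropping both and using (20), we obtain
$$\dot{\mathcal E}_r+\big((2M+d-1)b_0-C_1\big)\mathcal E_r\le C\varepsilon^2e^{-2\lambda s},\qquad \mathcal E_r(0)\le C\varepsilon^2 .$$
Fix $M\ge m$ with $2Mb_0\ge C_1+2$. Since $\lambda<1$, integrating and letting $r\to0$ gives
$$\sum_{|\alpha|\le m}\int_{B_1}|D^\alpha E|^2|y|^{-2M-d}dy\le C\varepsilon^2e^{-2\lambda s}.\tag{22}$$

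This bounds the rescaled $H^m$ norms of $E$ on all shells by $C\varepsilon$. By Sobolev embedding, (21) improves to $\delta/2$. The solution is therefore global. Since $M\ge m$, (22) also bounds $W-Y$ in $H^m(B_1\setminus\{0\})$ by $C\varepsilon e^{-\lambda s}$. Together with Step 2 this gives the stated estimate, once $W$ is known to be smooth at the origin.

**Step 4: smoothness at the origin.** Fix $s_1<\infty$ and any $M'\ge M$. Put $Y'=\sum_{n\le M'}W_n(s)$. This is defined for all $s$, because (16) is linear in $W_n$ for $n\ge1$.

On $[0,s_1]$, the difference $Z-\widehat{Y'}$ solves a linear system with principal part $\partial_s+A^i(Z)D_i$ and bounded coefficients. Its data and source are $O(|y|^{M'+1})$. The argument of Step 3 with no derivatives gives
$$\int_{B_1}|Z-\widehat{Y'}|^2|y|^{-2M'-d}dy\le C(s_1,M').$$
All $D$-derivatives of the difference are bounded. Interpolation on shells gives $|D^\alpha(Z-\widehat{Y'})|\le C_\alpha|y|^{M'/2}$ for every $\alpha$. As $M'$ is arbitrary, $W$ extends smoothly across $y=0$, with Taylor components $W_n(s)$. Smoothness in $s$ follows from (3). ∎

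## 7. From the unit ball to the whole flow

Fix $0<a_0\le\varepsilon_0/2$ so small that $(0,0,a_0,1,1)$ lies in the domain of $\Psi$. Put $\bar W=W_{0,a_0}$ and $m_*=M+3$. Let $\bar{\mathcal U}$ be the flow of $\bar W$ with $T=\rho_*=1$. By §4, it is smooth on $\{t\le1\}\setminus\{(0,1)\}$.

### 7.1 A lens that reaches the singular time

Fix $\delta_1>0$ with $(1+\delta_1)c<k$. Call the solutions of
$$\frac{d|x|}{dt}=\bar u\cdot\omega\pm(1+\delta_1)\sqrt{\gamma\bar\theta}$$
*fast* ($+$) and *slow* ($-$) curves. In the variables (2), with $r=|y|$, they solve
$$\frac{d\log r}{ds}=k+v(r)\pm(1+\delta_1)\sqrt{\gamma\vartheta(r)} .$$
By (15), the right side lies between two positive constants. By §4, it equals $1+k+O(r^{-1/c_r})$ for large $r$. So $|x|=re^{-(1+k)s}$ has a finite positive limit as $t\to1$. Translating a curve by $\sigma$ in $s$ multiplies this limit by $e^{-(1+k)\sigma}$.

Let $r_+(t)$ be the slow curve with $r_+(0)=1$. Choose a fast curve $r_-(t)$ with $r_-(1)<r_+(1)$. A fast curve that meets a slow curve lies outside it afterwards, so $r_-<r_+$ on $[0,1]$. Hence
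$$\mathcal D=\{0\le t\le1,\ r_-(t)\le|x|\le r_+(t)\}$$
is an admissible lens for $\bar{\mathcal U}$, and its base lies in $B_1$.

**Lemma 9.** *There is $\varepsilon_1>0$ with the following property. Let $W$ be a smooth solution of (3) on $B_1\times[0,\infty)$ with exponent $k'$, and suppose that*
$$|k'-k|+\sup_s\|W(s)-\bar W\|_{H^m(B_1)}\le\varepsilon_1 .$$
*Then its flow, with $T=\rho_*=1$, extends smoothly to*
$$\mathcal C=\{0\le t\le1,\ |x|<r_+(t)\}\setminus\{(0,1)\},$$
*with $\rho,\theta>0$ on the added region.*

*Proof.* The shift $s\mapsto s+\sigma$ corresponds to the scaling symmetry of (1) that acts by
$$(x,1-t)\mapsto\big(e^{-(1+k')\sigma}x,\ e^{-(1+w)\sigma}(1-t)\big).\tag{23}$$
Let $\mathcal D_\sigma$ be the image of $\mathcal D$. For each $\sigma\ge0$, take $W(\sigma)$ as data at $t=0$. By (H3), it gives a solution on $\mathcal D$ close to $\bar{\mathcal U}$. Rescaling gives a solution on $\mathcal D_\sigma$ that agrees with $W$ on the base.

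*These solutions are compatible.* The lens $\mathcal D$ is compact and avoids $x=0$. So $\mathcal D_\sigma$ meets $\mathcal D_{\sigma'}$ only when $|\sigma-\sigma'|$ is bounded by a constant. Say $\sigma\le\sigma'$, and rescale so that $\sigma=0$. The flow $\bar{\mathcal U}$ is invariant under (23) when $k'=k$. Hence, for small $\varepsilon_1$, both solutions are uniformly close to $\bar{\mathcal U}$, and both lenses are admissible for all flows this close.

The base of the intersection lies in $\{s=\sigma',\ |y|\le1\}$. The surface $|y|=1$ is an admissible outer side, by (15). So (H2) shows first that each solution agrees with $W$ where $|y|\le1$, and then that the two solutions agree.

*They cover $\mathcal C$.* Take a point of $\mathcal C$ with coordinates $(y,s)$ and $|y|\ge1$. Choose $\beta<1$ so close to $1$ that the curve $|x|=\beta r_+(t)$ lies strictly between the sides of $\mathcal D$ and passes outside the point. Along this curve, the self-similar radius is below $1$ at time $0$ and above $|y|$ at time $s$. It therefore equals $|y|$ at some $s'\in(0,s)$. Thus the point is interior to $\mathcal D_{s-s'}$.

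Finally, a point with $t=1$ and $0<|x|<r_+(1)$ lies strictly between the sides of some $\mathcal D_\sigma$, by (23). ∎

### 7.2 Proof of Theorem 1(b)

For $(\Omega,a)$ near $(0,a_0)$, apply Lemma 9 to the steady solution $W_{\Omega,a}$, with $k'=k(\Omega)$. The solutions on the lenses $\mathcal D_\sigma$ are rescalings of one another. So the glued flow is invariant under (23) for $\sigma\ge0$.

For large $\sigma$, (23) maps any compact subset of $\{t\le1\}\setminus\{(0,1)\}$ into $\mathcal C$. The flow therefore extends to a smooth self-similar solution on all of this set, with $\theta>0$ for $x\ne0$. This is a profile. The expansion (4) and the analyticity of $k(\Omega)$ come from §3. ∎

### 7.3 Proof of Theorem 3

Write $JW^{\rm in}=\Psi(\eta,\Omega,a,\rho_*,T)$. The parameters are within $C\varepsilon$ of $(0,0,a_0,1,1)$. Use them in (2), with exponent $k(\Omega)$. Then $JW(0)\in\mathcal S_{\Omega,a}$ and $\|W(0)-W_{\Omega,a}\|_{C^{m_*}(B_1)}\le C\varepsilon$. Proposition 8 and Sobolev embedding give (8).

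By the symmetry $(t,\rho,u,\theta)\mapsto(t/T,\rho/\rho_*,Tu,T^2\theta)$, we may assume $T=\rho_*=1$, at the cost of bounded factors in $\varepsilon$ and $K$. Lemma 9 extends the solution to $\mathcal C$.

**The estimate (9).** Its left side is scale invariant. On $|y|\le1$ it is at most $C\varepsilon e^{-\lambda s}$, by (8) and the fact that both solutions are centred. There $|x|^{1/c_r}+1-t$ is comparable to $e^{-(1+w)s}$.

On $\mathcal D_\sigma$ the left side is at most $C\varepsilon e^{-\lambda\sigma}$, by Proposition 8 and the Lipschitz bound in (H3). There $|x|^{1/c_r}+1-t$ is comparable to $e^{-(1+w)\sigma}$. This proves (9).

**The far field.** On the shell $r/4\le|x|\le4r$, with $r\ge4$, let $\rho_r$ and $\theta_r$ be the values of the datum at one point. Measure length, density, velocity and time in units of $r$, $\rho_r$, $\sqrt{\theta_r}$ and $r/\sqrt{\theta_r}$. By tameness, the rescaled data are bounded in $H^m$ in terms of $K$.

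By (H1), the solution exists for a rescaled time $t_K>0$. Shrink $t_K$ so that signals travel less than $r/8$ in that time. In the original units this time is at least $c_Kr^\nu$, with $c_K>0$. It exceeds $1$ when $r\ge R_1(K,\nu)$. By (H2), the pieces glue to a solution on $\{|x|\ge R_1,\ 0\le t\le1\}$. We take $R_1>4\max r_+$.

**The intermediate region.** Let $\mathcal D'$ be the lens between $r_-$ and the slow curve that starts at radius $R$. By (14), this curve stays outside $|x|=16R_1$ if $R$ is large. Fix such an $R$.

For small $\varepsilon_*$, (H3) gives a solution on $\mathcal D'$. By (H2), it agrees with the inner solution on $\mathcal D$, and with the far-field solution on $R_1\le|x|\le2R_1$. The three pieces form a smooth solution on $(\mathbb R^d\times[0,1])\setminus\{(0,1)\}$.

**The vorticity.** Let $w=1$. Let $A_+$ and $A_-$ be the symmetric and antisymmetric parts of $\nabla V(0,s)$. By (16),
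$$\dot A_-=-(A_+A_-+A_-A_+).$$
By (8), $A_+$ is integrable in $s$ and $A_-\to\Omega$. So $\Omega=0$ if and only if $A_-(0)=0$.

**The converse.** Under its hypotheses, $\xi=JW-JW_{\Omega,a}$ is a small solution of (17). By uniqueness, $JW(0)\in\mathcal S_{\Omega,a}$. Hence $JW^{\rm in}\in\mathcal M$. ∎

### 7.4 Proof of Corollary 4

(1) When $w=N=1$, the sum in (6) counts the entries of $\Sigma_1$ that are at least $k^2$. The positive entries are $\sigma^+_{1,3}=3$ and $\sigma^+_{1,1}$, and the latter has multiplicity $d$.

* For $d=3$ we have $k^2=47/12$ and $\sigma^+_{1,1}>22/3$. So $I=5+3+3=11$, and $\dim\mathfrak o=3$.
* For $d=2$ we have $k^2=4$ and $\sigma^+_{1,1}>8$. So $I=2+1+2=5$, and $\dim\mathfrak o=1$.

For the other parts, let $G$ be a subgroup of $O(d)$. Restrict the equivariant embedding $\Psi$ to $G$-fixed parameters. Its image is a submanifold of $\mathcal X^G$ through $J\bar W$, of codimension
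$$\dim(\mathcal X^+)^G-3-\dim\mathfrak o^G .$$

(2) Let $G=O(d)$. Apart from the three symmetry modes, $(\mathcal X^+)^G$ has one dimension for each $n=2,4,\dots,2N-2$, with eigenvalue $n(k_n-k)$.

(3) The symmetry group of the cube contains $-\mathrm{Id}$, which acts as $-1$ on $X_1$. The only matrices that commute with this group are scalars. So the codimension is zero.

(4) By (1), the four remaining modes transform as spherical harmonics of degrees 1 and 2. No nonzero combination of them is invariant under rotation by $2\pi/j$ with $j\ge3$. So the codimension is zero. Nonzero vorticity at the origin is a nonempty open condition in this class, and it gives $\Omega\ne0$. ∎
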